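\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^3}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\vav}{\langle v\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\newcommand{\arxiv}[1]{\href{https://arxiv.org/abs/#1}{arXiv:\nolinkurl{#1}}}

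\title[An Elementary Proof of Moment Propagation]{An Elementary Proof of Density and Moment Estimates for the Vlasov--Poisson System with Gyroscopic Forces, Velocity Diffusion, and Specular Reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Wu's theorem on density integrability and velocity moments for weak solutions of the three-dimensional Vlasov--Poisson system with gyroscopic forces, velocity diffusion, and specular reflection. The known proof invokes Serre's compensated integrability theorems for the whole space and for bounded domains. We replace both by one multiplier, the gradient of a convex function found by minimizing a function of finitely many variables. The boundary produces a term with a favorable sign, and a single induction covers all moments. Beyond the standard bounds for the Poisson equation, only calculus and measure theory are needed.
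\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Throughout, $\cO$ is either $\R^3$ or a bounded domain $\Omega\subset\R^3$ of class $C^2$. We study nonnegative solutions $f(t,x,v)$, with $x\in\cO$ and $v\in\R^3$, of
\begin{equation}\label{eq:kinetic}
\begin{aligned}
&\partial_tf+v\cdot\nabla_xf+\nabla_v\cdot\bigl((E+\cG-\lambda v)f\bigr)=\nu\Delta_vf,\\
&E=-\gamma\nabla U,\qquad -\Delta U=4\pi\rho,\qquad \rho=\int_{\R^3}f\dd v,
\end{aligned}
\end{equation}
where $\nu,\lambda\ge0$ and $\gamma=\pm1$. In $\R^3$, $U$ is the Newtonian potential of $\rho$. In $\Omega$, it vanishes on $\partial\Omega$, and particles are reflected specularly by the map $R_xv=v-2(v\cdot n(x))n(x)$, where $n$ is the outer unit normal. The force $\cG(t,x,v)$ is given and measurable, and
\begin{equation}\label{eq:gyro}
v\cdot\cG=0,\qquad|\cG|\le b(t)\vav^2,\qquad b\in L^1_{\rm loc}([0,\infty)),\qquad\vav=(1+|v|^2)^{1/2}.
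\end{equation}

\subsection{Notation}
Fix $T>0$ and put $Q=(0,T)\times\cO$. We write $y=(t,x)$ and $z=(1,v)$, so that $|z|=\vav$ and $z\cdot\nabla_y=\partial_t+v\cdot\nabla_x$. We also set
\[
m_r=\int_{\R^3}\vav^rf\dd v,\qquad M_r(t)=\int_\cO m_r\dd x,\qquad
\cL\psi=(E+\cG-\lambda v)\cdot\nabla_v\psi+\nu\Delta_v\psi.
\]
The symbol $M_r(0)$ refers to the initial datum.

\begin{definition}[Weak solutions]\label{def:weak}
Let $0\le f_0\in L^1\cap L^\infty$ with $M_2(0)<\infty$. We call $f$ a weak solution on $(0,T)$ if there are $F,K>0$ with
\[
0\le f\le F,\qquad \esssup_{0<t<T}M_2(t)\le K,
\]
and if
\begin{equation}\label{eq:weak}
\int_Q\int_{\R^3}f\,(z\cdot\nabla_y\psi+\cL\psi)\dd v\dd y+\iint f_0\,\psi(0)\dd v\dd x=0
\end{equation}
for all $\psi$ with compact support in $[0,T)\times\overline\cO\times\R^3$ such that $\psi(t,x,R_xv)=\psi(t,x,v)$ for $x\in\partial\cO$. Here $\psi$ and all its $v$-derivatives are $C^1$.
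\end{definition}

Every member of the class $\mathcal X^\gamma$ of~\cite{Wu} is such a solution. Since $n$ is not smooth, we work with tests that are $C^1$ in $(t,x)$, as is done in~\cite[Lemma 2.4]{Wu}.

Positive constants $c,C$ may depend on $T$, $\cO$, $\nu$, $\lambda$, $\int_0^Tb$, $F$, $K$, and the exponents in use. Constants $C_k$ may depend on $M_k(0)$ as well. All upper bounds are locally uniform in $T$.

\subsection{Main results}

\begin{theorem}[Density and velocity moments]\label{thm:main}
Every weak solution satisfies
\begin{equation}\label{eq:main-L2}
\int_0^T\|\rho(t)\|_2^2\dd t\le C.
\end{equation}
If $k>2$ and $M_k(0)<\infty$, then
\begin{equation}\label{eq:main-k}
\esssup_{0<t<T}M_k(t)+\int_Q\rho^{p(k)}\dd y\le C_k,\qquad p(k)=\frac{4k+10}9.
\end{equation}
If $M_5(0)<\infty$, then $\|E\|_{L^{10/3}(0,T;L^\infty(\cO))}\le C_5$.
\end{theorem}

This is~\cite[Theorem 1.2]{Wu}, where $\Omega$ is assumed to be $C^3$ and $\operatorname{div}_v\cG=0$. The next statement is not used in the proof. It removes $K$ from the constants.

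\begin{proposition}[The kinetic energy]\label{prop:energy}
For every weak solution, $K$ may be chosen to depend only on $T$, $\nu$, $F$, and $M_2(0)$.
\end{proposition}

\begin{remark}[The constants]\label{rem:constants}
In~\cite{Wu} the constants involve $\|f_0\|_\infty$ instead of $F$, because the maximum principle $f\le e^{3\lambda T}\|f_0\|_\infty$ is quoted there as a standard property of the solutions. Taking this value for $F$ gives exactly the dependence stated there. We do not prove the maximum principle, and we keep $F$ visible, as in~\cite{Wang}. When $\operatorname{div}_v\cG=0$, the principle holds for classical solutions and their weak limits, but for merely measurable drifts it is not automatic; compare~\cite{Depauw}.
\end{remark}

\subsection{Historical context}
Global regularity for the Vlasov--Poisson system in $\R^3$ was proved by Pfaffelmoser~\cite{Pfaffelmoser} and Schaeffer~\cite{Schaeffer} using characteristics, and by Lions and Perthame~\cite{LP} using moments of order $k>3$. Pallard~\cite{Pallard} reached $k>2$, and Bouchut~\cite{Bouchut} treated velocity diffusion.

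Wang~\cite{Wang} obtained~\eqref{eq:main-L2} for the system without external force or diffusion, on $\R^3$ and on the torus. That proof bounds the determinant of the mass--momentum tensor from below and applies Serre's compensated integrability~\cite{Serre18,Serre19}. Wu~\cite{Wu} added radial weights, proved Theorem~\ref{thm:main} by alternating moment and density estimates, and deduced continuation results for classical solutions, which we do not revisit. Katriadakis~\cite{Kat} uses compensated integrability in higher dimensions. For the relativistic system, Wang~\cite{WangRel} propagates moments by a different method, based on square functions and pairs of particles.

Serre's inequality was proved by testing against the solution of a Monge--Amp\`ere equation, which requires Brenier's theorem and regularity theory. Pham~\cite{Pham} gave a proof by the Alexandrov--Bakelman--Pucci method. The version for bounded domains~\cite{SerreBoundary} requires, in addition, normal traces of tensors and their extension across a $C^3$ boundary.

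We keep the weighted tensor, the determinant bound, and the alternation from~\cite{Wang,Wu}. The use of a convex multiplier and the observation that the normal pressure has a sign are Serre's. Lemma~\ref{lem:slopes} is the semi-discrete case of optimal transport. It goes back to Minkowski and Alexandrov, and its variational proof is known~\cite{AHA,GLSY}. What appears to be new is the derivation of Serre's inequality from that lemma by packing ellipsoids, together with the boundary multiplier~\eqref{eq:multiplier}. We prove all of these ingredients below.

\subsection{Proof strategy}
Along a free trajectory, the derivative of a convex function $\theta(t,x)$ increases. If $|\nabla\theta|\le1$, this derivative is also bounded by $\vav$. Testing the equation with it shows that
\begin{equation}\label{eq:intro}
\int_Q\int_{\R^3}\vav^{k-2}(z\cdot D^2\theta\,z)f\dd v\dd y\le CN_k,\qquad
N_k:=\esssup_{0<t<T}M_k(t)+\int_Q|E|m_{k-2}\dd y.
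\end{equation}
Because only an upper bound is needed, a boundary term of the right sign can be discarded, and no trace has to be defined.

To extract a bound for $\rho$, we fill space--time with small ellipsoids shaped like the local velocity distribution, and we give $\theta$ a corner at each of finitely many centers. A corner whose slopes fill a large volume has two slopes far apart, so the divergence theorem detects it. No equation has to be solved for $\theta$. The outcome is $\int_Q\rho^{p(k)}\le CN_k^{4/3}$.

The usual moment inequality controls both terms of $N_k$ at once, so the source term needs no separate estimate. Starting from $N_2\le C$, we conclude by the implications
\[
N_k<\infty\ \Longrightarrow\ \rho\in L^{p(k)}(Q)\ \Longrightarrow\ N_{k+1}<\infty,
\]
which hold as long as the initial moments are finite.

\subsection{Organization}
The density estimate is the subject of Section~\ref{sec:density}. Section~\ref{sec:moments} completes the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:energy} proves Proposition~\ref{prop:energy}.

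\section{Density estimates}\label{sec:density}

\subsection{The field and the first moments}
Extend $\rho$ by zero outside $\cO$. Then $0\le U\le|x|^{-1}*\rho$ and $|E|\le C|x|^{-2}*\rho$; for $\Omega$, the second bound is the gradient estimate for the Green function~\cite[Theorem 3.3]{GW}. The Hardy--Littlewood--Sobolev inequality~\cite[Theorem 4.3]{LL} and H\"older's inequality give
\begin{equation}\label{eq:field}
\|E\|_{3s/(3-s)}\le C\|\rho\|_s\quad(1<s<3),\qquad
\|E\|_\infty\le C\bigl(\|\rho\|_1+\|\rho\|_{10/3}\bigr).
\end{equation}

For $r\ge0$ and $\eps>0$, we use the bounded radial weight
\[
w=w_{r,\eps}=\frac{\vav^r}{1+\eps\vav^r}.
\]
It increases to $\vav^r$ as $\eps\downarrow0$, and $\vav|\nabla w|+|\Delta w|\le Cw$ uniformly in $\eps$. For $0<\alpha\le r$ and $R>0$, splitting at $\vav=R$ gives $\int\vav^{-\alpha}wf\dd v\le\frac{4\pi}3FR^{r+3-\alpha}+R^{-\alpha}\int wf\dd v$. Optimizing in $R$,
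\begin{equation}\label{eq:interpolation}
\int\vav^{-\alpha}wf\dd v\le C\Bigl(\int wf\dd v\Bigr)^{1-\alpha/(r+3)},
\end{equation}
where $C$ depends only on $r,\alpha,F$. This also holds for $\eps=0$, so that $\rho\le Cm_2^{3/5}$ and $m_1\le Cm_2^{4/5}$. Thus $\rho$ is bounded in $L^1\cap L^{5/3}$ uniformly in time, and $\int_\cO|E|\rho\le\|E\|_3\|\rho\|_{3/2}\le C$ by~\eqref{eq:field}. In other words,
\begin{equation}\label{eq:base}
N_2\le C.
\end{equation}

Fix a smooth nonincreasing function $\kappa$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

\begin{lemma}[Test functions]\label{lem:tests}
Let $\zeta\in C^1([0,T]\times\overline\cO;\R^4)$ be bounded, with bounded derivatives. Suppose that $\zeta$ vanishes near $t=T$ and is tangent to $[0,T]\times\partial\cO$. Then~\eqref{eq:weak} holds for $\psi=w(v)\,z\cdot\zeta(y)$, and, uniformly in $\eps$,
\begin{equation}\label{eq:source}
|\cL\psi|\le C\|\zeta\|_\infty\bigl(|E|+(1+b)\vav^2\bigr)w.
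\end{equation}
\end{lemma}
\begin{proof}
The bounds on $w$ give $|\nabla_v\psi|+\vav^{-1}|\Delta_v\psi|\le C|\zeta|w$, which implies~\eqref{eq:source}. Tangency makes $\psi$ invariant under reflection, so $\kappa(|x|/R)\kappa(|v|/R)\psi$ is an allowed test. Since $w$ is bounded, the integrands in~\eqref{eq:weak} are dominated, for $R\ge1$, by multiples of $(|E|+(1+b)\vav^2)f$ and $\vav f_0$. These are integrable by~\eqref{eq:base}, and we let $R\to\infty$.
\end{proof}

Take $\zeta=(\chi(t),0)$ and note that $\cG\cdot\nabla w=0$. We find that $Y(t)=\iint wf(t)$ agrees almost everywhere with an absolutely continuous function such that
\begin{equation}\label{eq:balance}
Y'=\iint f\bigl[(E-\lambda v)\cdot\nabla w+\nu\Delta w\bigr],\qquad Y(0)=\iint wf_0.
\end{equation}

\subsection{Convex functions with prescribed corners}
This subsection does not involve the equation. Let $B$ be the open unit ball of $\R^4$. Let $\cC$ be the set of smooth convex functions on $\R^4$ with $|\nabla\theta|\le1$ and bounded Hessian. Mollifying a convex $1$-Lipschitz function produces an element of $\cC$.

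\begin{lemma}[Prescribed volumes of slopes]\label{lem:slopes}
Let $y_1,\dots,y_J\in\R^4$ be distinct, and let $\beta_1,\dots,\beta_J>0$ have sum $|B|$. There are a convex $1$-Lipschitz function $\theta$ and sets $S_i\subset B$ of volume $\beta_i$ such that
\[
\theta(y)-\theta(y_i)\ge q\cdot(y-y_i)\qquad\text{for all }q\in S_i,\ y\in\R^4.
\]
\end{lemma}
\begin{proof}
For $a\in\R^J$, set
\[
u_a(q)=\max_i(q\cdot y_i-a_i),\qquad\Phi(a)=\int_Bu_a(q)\dd q+\sum_i\beta_ia_i.
\]
Adding the same number to all the $a_i$ does not change $\Phi$. If $\min_ia_i=0$, then $u_a$ lies above a linear function, so $\Phi(a)\ge\sum\beta_ia_i$. Hence $\Phi$ has a minimizer $a$. Let $S_i$ be the set of $q\in B$ at which the index $i$ attains the maximum. Ties occur only on finitely many hyperplanes, so differentiation under the integral gives $0=\partial_i\Phi(a)=\beta_i-|S_i|$.

Put $\theta(y)=\sup_{q\in B}(q\cdot y-u_a(q))$. Then $\theta(y_i)\le a_i$, while $\theta(y)\ge q\cdot(y-y_i)+a_i$ for $q\in S_i$.
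\end{proof}

\begin{proposition}[A one-sided form of Serre's inequality]\label{prop:convex}
Let $A\in L^1(\R^4)$ take values in the symmetric positive semidefinite $4\times4$ matrices. If $\int A:D^2\theta\le\Lambda$ for all $\theta\in\cC$, then
\[
\int_{\R^4}(\det A)^{1/3}\le C\Lambda^{4/3},
\]
with an absolute constant $C$.
\end{proposition}
\begin{proof}
\emph{Step 1. Ellipsoids.}\enspace
Mollifications of $A$ satisfy the same hypothesis, so by Fatou's lemma we may assume that $A$ is continuous. Up to a null set, $\{\det A>0\}$ is then a disjoint union of dyadic cubes, on each of which $L^2\le A\le2L^2$ for some constant symmetric matrix $L>0$. Every open set is, up to a null set, a disjoint union of balls. Applying this after the change of variables $L^{-1}$, we exhaust $\{\det A>0\}$ by countably many disjoint ellipsoids
\[
\cE_i=y_i+\ell_iL_iB,\qquad\ell_i>0,\qquad L_i^2\le A\le2L_i^2\ \text{ on }\cE_i.
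\]
We have $\int_{\cE_i}(\det A)^{1/3}\le C\mu_i$, where $\mu_i=\ell_i^4(\det L_i)^{5/3}$. It therefore suffices to prove that $\mu^{3/4}\le C\Lambda$ for each finite sum $\mu=\mu_1+\dots+\mu_J$.

\smallskip\noindent\emph{Step 2. The divergence theorem.}\enspace
For $\theta\in\cC$, put $\phi_i(\xi)=\theta(y_i+\ell_iL_i\xi)$. Convexity gives $\omega\cdot\nabla\phi_i(\omega)\ge\phi_i(\omega)-\phi_i(0)$ on the unit sphere $\Sph$. Since $A:D^2\theta\ge0$ everywhere,
\begin{equation}\label{eq:spheres}
\Lambda\ge\sum_{i\le J}\int_{\cE_i}L_i^2:D^2\theta
=\sum_{i\le J}\ell_i^2\det L_i\int_B\Delta\phi_i
\ge\sum_{i\le J}\ell_i^2\det L_i\int_{\Sph}\bigl(\phi_i(\omega)-\phi_i(0)\bigr)\dd\omega.
\end{equation}
The last sum contains no derivatives. By uniform approximation, it is at most $\Lambda$ for every convex $1$-Lipschitz $\theta$.

\smallskip\noindent\emph{Step 3. The choice of $\theta$.}\enspace
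Take $\theta$ from Lemma~\ref{lem:slopes}, with $\beta_i=|B|\mu_i/\mu$. For $q,q'\in S_i$,
\[
\int_{\Sph}\bigl(\phi_i(\omega)-\phi_i(0)\bigr)\dd\omega
\ge\ell_i\int_{\Sph}\max(L_iq\cdot\omega,\,L_iq'\cdot\omega)\dd\omega=c\,\ell_i|L_i(q-q')|.
\]
The supremum of $|L_i(q-q')|$ is $\diam(L_iS_i)\ge(|L_iS_i|/|B|)^{1/4}=(\det L_i)^{1/4}(\mu_i/\mu)^{1/4}$. Thus~\eqref{eq:spheres} yields
\[
\Lambda\ge c\sum_{i\le J}\ell_i^3(\det L_i)^{5/4}(\mu_i/\mu)^{1/4}=c\sum_{i\le J}\mu_i\,\mu^{-1/4}=c\mu^{3/4}.\qedhere
\]
\end{proof}

\subsection{Density estimates via convex multipliers}
For $r\ge0$, define $A_r=\int\vav^r(z\otimes z)f\dd v$ on $Q$, and $A_r=0$ elsewhere. The following bound is due to Wang~\cite{Wang} for $r=0$ and to Wu~\cite{Wu} in general.

\begin{lemma}[The determinant]\label{lem:determinant}
Wherever $m_{r+2}$ is finite, $(\det A_r)^{1/3}\ge c\rho^{2+4r/9}$.
\end{lemma}
\begin{proof}
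We may assume that $\rho>0$. Then $A=A_r$ is positive definite, and
\[
\int\vav^r(z\cdot A^{-1}z)f\dd v=\tr(A^{-1}A)=4.
\]
Define $R$ by $\frac{4\pi}3FR^3=\rho/3$, and set $a=12/(\rho R^r)$ and $V=\{v:z\cdot A^{-1}z\le a\}$. Each of the sets $\{|v|<R\}$ and $\{|v|\ge R\}\setminus V$ carries mass at most $\rho/3$, the second by Markov's inequality. Hence $F|V|\ge\rho/3$. The cone $\{s(1,v):0<s<1,\ v\in V\}$ has volume $|V|/4$ and lies in the ellipsoid $\{\xi:\xi\cdot A^{-1}\xi\le a\}$, of volume $|B|a^2\sqrt{\det A}$. Therefore $\sqrt{\det A}\ge c\rho a^{-2}\ge c\rho^{3+2r/3}$.
\end{proof}

\begin{proposition}[From moments to density]\label{prop:density}
If $k\ge2$ and $N_k<\infty$, then $\int_Q\rho^{p(k)}\le CN_k^{4/3}$.
\end{proposition}
\begin{proof}
Let $r=k-2$, so that $p(k)=2+4r/9$ and $\tr A_r=m_k\in L^1(Q)$. By Lemma~\ref{lem:determinant} and Proposition~\ref{prop:convex}, we only have to prove~\eqref{eq:intro} for each $\theta\in\cC$. Choose $\chi\in C_c^\infty(0,T)$ with $0\le\chi\le1$ and $\int|\chi'|\le2$.

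If $\cO=\Omega$, let $d$ be the distance to $\partial\Omega$, which is $C^2$ near $\partial\Omega$~\cite[Lemma 14.16]{GT}. Extend $n$ to a $C^1$ field on $\overline\Omega$ with $|n|\le1$ and $n=-\nabla d$ near the boundary. For small $\delta>0$, set
\begin{equation}\label{eq:multiplier}
\zeta=\chi(t)\Bigl[\nabla_y\theta-\bigl(1-\kappa(d/\delta)\sigma\bigr)(0,n)\Bigr],\qquad\sigma=1-n\cdot\nabla_x\theta\in[0,2].
\end{equation}
Then $|\zeta|\le2$, and $\zeta\cdot(0,n)=0$ on the boundary. If $\cO=\R^3$, take $\zeta=\chi\nabla_y\theta$ and omit all terms containing $n$ or $d$ below.

Writing $z\cdot\zeta=\chi g$, we compute
\[
z\cdot\nabla_yg=z\cdot D^2\theta\,z-v\cdot\nabla_x(n\cdot v)+\kappa(d/\delta)\,z\cdot\nabla_y(\sigma\,n\cdot v)-\delta^{-1}\kappa'(d/\delta)\,\sigma\,(n\cdot v)^2.
\]
The last term, including its minus sign, is nonnegative, and we drop it. The second is bounded by $C\vav^2$. The third is bounded by $C_\theta\vav^2$, with $C_\theta$ independent of $\delta$, and vanishes where $d\ge2\delta$. Lemma~\ref{lem:tests} with $w=w_{r,\eps}\le\vav^{k-2}$ now gives
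\[
\int_Q\chi\int w\,(z\cdot D^2\theta\,z)f\dd v\dd y
\le C\int_Q\bigl[|E|m_{k-2}+(1+b+|\chi'|)m_k\bigr]\dd y+C_\theta\int_{Q\cap\{d<2\delta\}}m_k\dd y.
\]
The first term on the right is at most $CN_k$, and the second tends to zero with $\delta$. Letting $\eps\downarrow0$ and $\chi\uparrow1$, we obtain~\eqref{eq:intro} by monotone convergence.
\end{proof}

\section{Propagation of velocity moments}\label{sec:moments}

\subsection{A sufficient field estimate}
The next lemma is the classical moment inequality of~\cite{LP}; see also~\cite[Lemma 3.1]{Wu}. We record that it bounds the source term too.

\begin{lemma}[From the field to moments]\label{lem:moment}
Let $k>2$, and suppose that $M_k(0)$ and $H=\int_0^T\|E\|_{k+3}\dd t$ are finite. Then $N_k\le C(M_k(0)+H^{k+3})$.
\end{lemma}
\begin{proof}
Take $w=w_{k,\eps}$, and put $I(t)=\iint|E|\vav^{-1}wf$. By~\eqref{eq:balance}, and by~\eqref{eq:interpolation} with H\"older's inequality,
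\[
Y'\le C(Y+I),\qquad I\le C\|E\|_{k+3}Y^{(k+2)/(k+3)}.
\]
The number $Y_*=\sup_{[0,T]}Y$ is finite because $w$ is bounded. Gr\"onwall's and Young's inequalities give
\[
Y_*+\int_0^TI\dd t\le CM_k(0)+CHY_*^{(k+2)/(k+3)}\le\tfrac12Y_*+C\bigl(M_k(0)+H^{k+3}\bigr).
\]
Absorb $\frac12Y_*$, let $\eps\downarrow0$, and use $m_{k-2}\le m_{k-1}$.
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $p(2)=2$, the bound~\eqref{eq:main-L2} follows from~\eqref{eq:base} and Proposition~\ref{prop:density}.

We show by induction on $\lceil k\rceil$ that $N_k\le C_k$ whenever $k\ge2$ and $M_k(0)<\infty$. The case $k=2$ is~\eqref{eq:base}. For $k>2$, let $l=\max(2,k-1)$ and $s=3(k+3)/(k+6)$. Then $1<s\le p(l)$. Indeed, $s\le2$ for $k\le3$, and
\[
p(k-1)-s=\frac{(k-3)(4k+15)}{9(k+6)}\ge0\qquad\text{for }k\ge3.
\]
As $M_l(0)\le M_k(0)$, the induction hypothesis and Proposition~\ref{prop:density} bound $\rho$ in $L^{p(l)}(Q)$. Since $3s/(3-s)=k+3$, we get from~\eqref{eq:field}
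\[
\int_0^T\|E\|_{k+3}\dd t\le C\int_0^T\bigl(\|\rho\|_1+\|\rho\|_{p(l)}\bigr)\dd t\le C_k.
\]
Lemma~\ref{lem:moment} then gives $N_k\le C_k$, which closes the induction.

Proposition~\ref{prop:density} turns this into~\eqref{eq:main-k}. Finally, $p(5)=10/3$, so the bound for $E$ follows from the second inequality in~\eqref{eq:field}.
\end{proof}

\section{Dependence on the initial energy}\label{sec:energy}

We follow Wang's observation~\cite{Wang} that~\eqref{eq:main-L2} justifies the energy balance for weak solutions. In this section, $C_0$ depends only on $T$, $\nu$, $F$, and $M_2(0)$.

\begin{proof}[Proof of Proposition~\ref{prop:energy}]
Let $j=\int vf\dd v$. We have $|j|\le m_1\in L^\infty_t(L^1_x\cap L^{5/4}_x)$ by~\eqref{eq:interpolation}, and $E\in L^2_tL^5_x$ by~\eqref{eq:main-L2} and~\eqref{eq:field} with $s=15/8$. Hence $|E|m_1\in L^1(Q)$. Identity~\eqref{eq:balance} with $r=0$ shows that mass is conserved. With $r=2$ and $\eps\downarrow0$, it gives
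\begin{equation}\label{eq:kinetic-energy}
M_2(t)\le C_0+2\int_0^t\!\int_\cO E\cdot j\qquad\text{for almost every }t.
\end{equation}

Denote mollification in time by a superscript $h$. Lemma~\ref{lem:tests} with $r=0$ gives $\int\phi\,\partial_t\rho^h=\int j^h\cdot\nabla\phi$ for $\phi\in C_c^1(\overline\cO)$. By approximation we may take $\phi=U^h$, since $U^h\in L^6$, $\nabla U^h\in L^5$, $\partial_t\rho^h\in L^{6/5}$, and $j^h\in L^{6/5}\cap L^{5/4}$. The Green function is symmetric, so $\frac{\dd}{\dd t}\frac12\int\rho^hU^h=\int j^h\cdot\nabla U^h$. Letting $h\to0$, we see that $P=\frac12\int\rho U$ has an absolutely continuous representative with $P'=-\gamma\int E\cdot j$.

The Hardy--Littlewood--Sobolev inequality and~\eqref{eq:interpolation} give, for almost every $t$,
\[
0\le P\le C_0\|\rho\|_{6/5}^2\le C_0\|\rho\|_1^{7/6}\|\rho\|_{5/3}^{5/6}\le C_0M_2^{1/2}.
\]
Together with~\eqref{eq:kinetic-energy}, this shows that $P(0+)\le C_0$. Using~\eqref{eq:kinetic-energy} again,
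\[
M_2(t)\le C_0+2|P(t)-P(0+)|\le C_0\bigl(1+M_2(t)^{1/2}\bigr),
\]
and therefore $M_2(t)\le C_0$ almost everywhere.
\end{proof}

\end{document}
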